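\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\BS}{\mathscr{R}_{BS}}
\newcommand{\CZ}{\mathscr{R}_{CZ}}

\title[Supercritical anomalous regularization]{Anomalous regularization of 2D active scalars\\ in the supercritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
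We consider the 2D Euler, SQG and IPM equations with Kraichnan transport noise of regularity $\alpha$, and prove viscosity-independent estimates for scaling supercritical data.
For SQG and IPM, and every $\alpha<1/2$, data in $L^2_x$ become bounded instantly and have the regularity $1-\alpha$ of the linear model at positive times. This regularity holds up to the initial time for data in $L^2_x\cap L^3_x$, whereas the integrability required so far diverged as $\alpha\uparrow1/2$.
For the Euler equations with $L^p_x$ vorticity, the positive-time conclusions hold when $\alpha<p/(p+1)$, beyond the critical value $1-1/p$.
In particular, the partial regularity exponents of Galeati, Luongo and Pappalettera are not sharp.
The proofs use structure functions truncated at a height that depends on the scale.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic active scalar equation on $[0,T]\times\R^2$
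\begin{equation}\label{eq:spde}
\mathrm d\theta+u\cdot\nabla\theta\dd t+\circ\dd W\cdot\nabla\theta=f\dd t,\qquad u=\RR\theta,\qquad \theta|_{t=0}=\theta_0 .
\end{equation}
The noise $W$ is incompressible and of Kraichnan type, with spatial regularity $\alpha\in(0,1)$; see Assumption~\ref{ass:noise}. We consider two kinds of constitutive law:
\begin{itemize}
\item $\RR=\BS:=-\nabla^\perp(-\Delta)^{-1}$, which gives the Euler equations;
\item $\RR=\CZ$, any divergence-free Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin. This covers SQG, where $\RR=\nabla^\perp(-\Delta)^{-1/2}$, and IPM, where $\RR=\nabla^\perp(-\Delta)^{-1}\partial_1$.
\end{itemize}
Following Galeati, Luongo and Pappalettera \cite{GLP}, we look for estimates on
\begin{equation}\label{eq:visc}
\mathrm d\theta^\nu+u^\nu\cdot\nabla\theta^\nu\dd t+\circ\dd W\cdot\nabla\theta^\nu=(f^\nu+\nu\Delta\theta^\nu)\dd t,\qquad u^\nu=\RR\theta^\nu,
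\end{equation}
that do not depend on $\nu\in(0,1)$. The data $\theta_0^\nu\in L^1_x\cap L^\infty_x$ and $f^\nu\in L^1_T(L^1_x\cap L^\infty_x)$ are deterministic. For some $1\le r\le\min\{2,p\}$, $p<\infty$ and $M\ge1$, they satisfy
\begin{equation}\label{eq:data}
\|\theta^\nu_0\|_{L^r_x\cap L^p_x}+\|f^\nu\|_{L^1_T(L^r_x\cap L^p_x)}\le M\qquad\text{for all }\nu\in(0,1).
\end{equation}
If they also converge to $(\theta_0,f)$ in these norms as $\nu\downarrow0$, we speak of a \emph{vanishing viscosity scheme}.

The pair $(\alpha,p)$ is \emph{supercritical} if $\alpha>1-\frac1p$ for $\BS$, and if $\alpha>\frac12-\frac1p$ for $\CZ$. In that case a small structure of unit $L^p_x$ norm is deformed much faster by its own velocity than by the noise. We show that the noise nevertheless retains its full regularizing effect in a large part of this regime.

\subsection{Anomalous regularization}

Write $\delta_zg(x)=g(x+z)-g(x)$ and
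\[
\llbracket\theta\rrbracket_{\beta;[t,T]}^2:=\sup_{z\ne0}|z|^{-2\beta}\int_t^T\EE\|\delta_z\theta_s\|_{L^2_x}^2\dd s .
\]
For $t=0$ this is the seminorm of the space $\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}$ used in \cite{DGP,GLP}. When $\RR=0$ and $f=0$, the optimal exponent is $\beta=1-\alpha$ \cite[Theorem 1.3]{DGP}. We call this \emph{full} regularization.

For $p\ge2$, Theorem 1.2 of \cite{GLP} gives full regularization if
\[
p\ge\min\Big\{\frac1{1-\alpha},3\Big\}\quad\text{for }\BS,\qquad
\alpha<\frac12,\ \ p\ge\min\Big\{\frac2{1-2\alpha},\,3+\frac1{1-2\alpha}\Big\}\quad\text{for }\CZ .
\]
For smaller $p>2$ it gives the exponents $(1-\alpha)(p-2)$ and $(\frac12-\alpha)(p-2)$ respectively, and \cite[Remark 1.4]{GLP} asks whether these are sharp. Our first result shows that they are not. Throughout the paper,
\[
\kappa:=\frac{\alpha}{1-\alpha}.
\]

\begin{ass}\label{ass:main}
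We have $p\in[2,\infty)$ and $\beta:=\min\{1-\alpha,\beta_*\}$, in one of the following settings.
\begin{itemize}
\item $\RR=\CZ$, $r\in(1,2]$, $\alpha\in(0,\frac12)$, and
\[
\beta_*:=2-\frac\kappa2-\frac{2+\kappa}p .
\]
\item $\RR=\BS$, $r\in(1,2)$, and either $\kappa<p$ or $2<p<\kappa$, with
\[
\beta_*:=2-\frac{2+\kappa}p\quad\text{if }\kappa<p,\qquad
\beta_*:=\frac{(p-1)(p-2)}{p(\kappa-1)}\quad\text{if }2<p<\kappa .
\]
\end{itemize}
\end{ass}

\begin{thm}[Anomalous regularization]\label{thm:main}
Under Assumption~\ref{ass:main} and \eqref{eq:data},
\begin{equation}\label{eq:main}
\sup_{\nu\in(0,1)}\llbracket\theta^\nu\rrbracket_{\beta;[0,T]}\le C,
\end{equation}
where $C$ depends on the data only through $M$. Along a vanishing viscosity scheme, every sequence $\nu_n\downarrow0$ has a subsequence for which $\theta^{\nu_n}$ converges in law to a weak solution of \eqref{eq:spde}. This solution belongs to $L^\infty_{\omega,T}(L^r_x\cap L^p_x)\cap\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}$ and has weakly continuous paths in $L^2_x$.
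\end{thm}

For $\CZ$, regularization is therefore full as soon as
\begin{equation}\label{eq:pstar}
p\ge p_*(\alpha):=2+\frac{4\alpha^2}{2-\alpha-2\alpha^2},\qquad\text{and}\qquad p_*(\alpha)<3\ \text{ for every }\alpha<\tfrac12 .
\end{equation}
At $p=2$, which \cite{GLP} does not cover, we get $\beta=\frac{1-2\alpha}{1-\alpha}$. In particular the stochastic IPM equation has weak solutions for all $L^2_x$ data. The partial exponent of \cite{GLP} is strictly improved in its whole range for $\CZ$, and whenever $\alpha<1-\frac1{2p}$ for $\BS$. (If $p=\kappa$, apply the theorem with a slightly smaller $p$.) Some sample values follow.

\begin{center}
\begin{tabular}{lccccc}
 & $\alpha$ & $p$ & $\beta$ in \cite{GLP} & $\beta$ in Theorem~\ref{thm:main} & $1-\alpha$\\ \hline
SQG, IPM & $1/4$ & $2$ & none & $2/3$ & $3/4$\\
SQG, IPM & $2/5$ & $3$ & $1/10$ & $3/5$ & $3/5$\\
Euler & $3/5$ & $2$ & none & $1/4$ & $2/5$\\
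Euler & $2/3$ & $12/5$ & $2/15$ & $1/3$ & $1/3$
\end{tabular}
\end{center}

If the large increments are measured in $L^{4/3}$ instead of $L^2$, no derivative is lost at all.

\begin{thm}\label{thm:43}
Let $\RR=\BS$ and $\alpha\in(0,1)$, or $\RR=\CZ$ and $\alpha\in(0,\frac12)$. If \eqref{eq:data} holds with $p=2$, then
\[
\sup_{\nu\in(0,1)}\|\delta_z\theta^\nu\|_{(L^2+L^{4/3})(\Omega\times[0,T]\times\R^2)}\le C|z|^{1-\alpha}\qquad\text{for all }z\in\R^2 .
\]
\end{thm}

\subsection{Anomalous integrability and full regularization at positive times}

Theorem 1.6 of \cite{GLP} shows that solutions become bounded instantly when $p\geq 2$ and $(\alpha,p)$ is not supercritical. The critical line is not the threshold for this property either. Define
\begin{equation}\label{eq:eta}
\eta:=\min\{p(1-\alpha),\,p-\kappa\}\ \text{ for }\BS,\qquad
\eta:=\min\Big\{p(1-\alpha),\,p-\kappa-\frac{p\kappa}2\Big\}\ \text{ for }\CZ .
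\end{equation}

\begin{thm}[Anomalous integrability]\label{thm:int}
Suppose that either
\begin{itemize}
\item $\RR=\CZ$, $\alpha\in(0,\frac12)$, $p\ge1$ and $p>\frac{2\alpha}{2-3\alpha}$; or
\item $\RR=\BS$, $p>1$ and $\alpha<\frac p{p+1}$.
\end{itemize}
Then $\eta>0$. Assume \eqref{eq:data} and $\sup_\nu\|f^\nu\|_{L^1_TL^\infty_x}\le M$. For all $t\in(0,T]$ and $k>0$,
\begin{gather}
\sup_{\nu\in(0,1)}\PP\Big(\sup_{s\in[t,T]}\|\theta^\nu_s\|_{L^\infty_x}>k\Big)\le C\exp(-c\,t\,k^\eta),\label{eq:tail}\\
\sup_{\nu\in(0,1)}\llbracket\theta^\nu\rrbracket_{1-\alpha;[t,T]}\le C_t .\label{eq:full}
\end{gather}
The constants $c,C,C_t\in(0,\infty)$ depend on the data only through $M$. When Assumption~\ref{ass:main} holds, the limits in Theorem~\ref{thm:main} satisfy the same bounds.
\end{thm}

For SQG and IPM this covers $L^2_x$ data for \emph{every} $\alpha<1/2$, and data bounded only in $L^1_x$ for $\alpha<2/5$. For the Euler equations at the Richardson--Kolmogorov value $\alpha=2/3$ it covers every $p>2$, whereas \cite{GLP} requires $p\ge3$.

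\begin{rmk}
We do not know whether $\beta_*$ is optimal when $\beta_*<1-\alpha$. For $\CZ$ with $\alpha<1/2$ and bounded forcing, the only question left about the exponent is the $L^2$-based estimate near $t=0$ for $2\le p<p_*(\alpha)$. For $\BS$ we do not prove \eqref{eq:tail} when $\alpha\ge p/(p+1)$. We have no result for $\CZ$ when $\alpha\ge1/2$.
\end{rmk}

We now describe the method. In the balance for the second order structure function, the nonlinear flux is cubic in the increments while the gain from the noise is quadratic. For $\CZ$ the noise therefore wins, at scale $\varrho$, on increments smaller than $\eps\varrho^{2\alpha-1}$. We write a balance for the structure function truncated at that height. The larger increments still enter through the velocity. However, a large increment at scale $\varrho$ is a sum of increments at finer scales, where the truncation is higher, so it is controlled by the same quantity. The resulting sum over scales converges exactly when $\alpha<1/2$.

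To gain integrability we apply this to the parts of $\theta$ above each level, and show that the lower levels induce little strain on the higher ones. For $\BS$ the truncation is instead chosen according to the space-time integrability of $\theta$, which is then bootstrapped.

\subsection{Related literature}

The linear model is due to Kraichnan \cite{Kra}. Coghi and Maurelli \cite{CM} found its regularizing effect in their work on the Euler equations. The linear theory was then developed in \cite{GGM,DGP,Row}, and higher moments are studied in \cite{BP}. Well-posedness for active scalars whose velocity is smoother than $\theta$ is treated in \cite{BGM,JL,BG}.

The closest work is \cite{GLP}. More recently, Luo and Tang \cite{LT} proved $H^{1-\alpha-}$ regularity on the torus for $L^2$ data and $\RR=\nabla^\perp(-\Delta)^{-\gamma/2}$, with $\gamma\in(1,2]$ and $\alpha<(\gamma-1)/2$. That range is subcritical and does not include SQG.

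Several of our tools are borrowed. The test function in Section~\ref{sec:crit} comes from \cite[Section 5]{DGP}, and the absorption argument there comes from \cite[Lemma 3.2]{GLP}. Taking nonlinear functions of $\theta(x)-\theta(y)$ goes back to Kruzhkov's doubling of variables \cite{Kru} and to renormalization \cite{DL}. Lemma~\ref{lem:chain} is a relative of the characterizations of Sobolev norms by superlevel sets of difference quotients \cite{Ngu,BSVY}. Section~\ref{sec:int} is a De Giorgi iteration, a method applied to dissipative SQG in \cite{CV}. The thresholds in Theorem~\ref{thm:int} are the smoothing thresholds of the $(2-\kappa)$-Laplacian and of fast diffusion with diffusivity $|\theta|^{-\kappa}$, cf.\ \cite{Vaz}; this is only an analogy.

\subsection{Structure of the paper}
Section~\ref{sec:prel} introduces the truncated structure functions, and Section~\ref{sec:crit} bounds them by a nonlinear flux. In Section~\ref{sec:reg} we estimate that flux and prove \eqref{eq:main} and Theorem~\ref{thm:43}. Section~\ref{sec:int} proves the estimates of Theorem~\ref{thm:int}, and Section~\ref{sec:limit} treats the limit $\nu\downarrow0$. Lemma~\ref{lem:chain} is proved in Appendix~\ref{app}.

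\section{Notation and preliminaries}\label{sec:prel}

\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q_x$ and $B_\varrho$ for the centred disc of radius $\varrho$. Implicit constants may depend on the noise, on $\RR$, $T$, $M$ and on the exponents involved, but never on $\nu$. Until Section~\ref{sec:limit} we fix $\nu$ and drop it from the notation.

\subsection{The noise and the operators}
The field $W$ is a Wiener process on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$, with $\EE[W_t(x)\otimes W_s(y)]=(t\wedge s)\,\mathsf C(x-y)$. The following hypothesis is in force throughout. It is \cite[Assumption 2.1]{GLP}, and it holds for the Kraichnan covariance \cite[Example 2.2]{GLP}.

\begin{ass}\label{ass:noise}
The matrix $\mathsf C$ is even and divergence-free, with $\hat{\mathsf C}\in L^1\cap L^\infty$. There are $c_1,c_2>0$ and $r_0\in(0,1]$ such that $Q:=\mathsf C(0)-\mathsf C$ satisfies, with $\hat z=z/|z|$,
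\[
\big|Q(z)-c_1|z|^{2\alpha}\big[\hat z\otimes\hat z+(1+2\alpha)(I-\hat z\otimes\hat z)\big]\big|\le c_2|z|^2\qquad\text{for }0<|z|\le r_0 .
\]
\end{ass}

The operators $\CZ$ and $\nabla\BS$ are bounded on $L^q_x$ for $1<q<\infty$. Moreover $\CZ g=c_0\,g+\mathrm{p.v.}\,K*g$ almost everywhere, where $c_0$ is a constant vector and $K$ is smooth off the origin, homogeneous of degree $-2$, and has mean zero on circles \cite[Chapters II--III]{Ste}.

\subsection{Viscous solutions and their truncations}
We use the solutions of \eqref{eq:visc} described in \cite[Section 2.4]{GLP}. They are adapted, continuous in $L^2_x$, and solve the It\^o form of the equation, with corrector $\frac12\mathsf C(0):D^2\theta$. They belong to $L^\infty_{\omega,T}(L^1_x\cap L^\infty_x)\cap L^\infty_\omega L^2_TH^1_x$ and satisfy $\|\theta_t\|_q\le\|\theta_0\|_q+\|f\|_{L^1_TL^q_x}$ for $q\in[1,\infty]$. In particular, almost surely,
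\begin{equation}\label{eq:cheb}
|\{|\theta_t|>k\}|\le(M/k)^p\qquad\text{for all }t\in[0,T],\ k>0 .
\end{equation}

A measure on $\Omega\times[0,T]\times\R^2$ is called \emph{admissible} if it has the form
\[
\mu=(Z\,\PP)\otimes\one_{[s,s']}\dd t\otimes\mathrm dx,
\]
where $Z\ge0$ is bounded and $\mathcal F_s$-measurable, with $\EE Z\le1$. No constant below depends on the choice of $\mu$.

Let $\phi$ be either $\phi\equiv0$ or, when $\|f\|_{L^1_TL^\infty_x}\le M$, the function $\phi_t=\int_0^t\|f_\tau\|_\infty\dd\tau$. For $k\ge0$ set
\begin{equation}\label{eq:Ek}
\begin{aligned}
\theta^k_t&:=\operatorname{sgn}(\theta_t)\,(|\theta_t|-k-\phi_t)_+,\\
E_k&:=\EE\Big[Z\Big(\|\theta^k_s\|_2+\int_s^{s'}\big\|(|f_t|-\dot\phi_t)_+\one_{\{\theta^k_t\ne0\}}\big\|_2\dd t\Big)^2\Big].
\end{aligned}
\end{equation}
For the second choice of $\phi$, the time integral vanishes. For $l\ge k$ we have $|\theta^l|=(|\theta^k|-(l-k))_+$ and $|\delta_z\theta^l|\le|\delta_z\theta^k|\le|\delta_z\theta|$.

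\subsection{Truncated structure functions}
For an admissible $\mu$ and $A,\sigma>0$, define
\[
X_{A,\sigma}(g):=\sup_{z\ne0}|z|^{2\alpha-2}\int\min\{|\delta_zg|,A|z|^{-\sigma}\}^2\dd\mu,\qquad m:=2-\frac{2\alpha}{1+\sigma}.
\]
Since $\theta,\nabla\theta\in L^2(\mu)$, the quantities $X_{A,\sigma}(\theta^k)$ are finite for each $\nu$. This justifies all absorption arguments below. The next lemma says that $X_{A,\sigma}$ also controls increments above the truncation height.

\begin{lem}\label{lem:chain}
For $a>0$ and $z\ne0$, with constants depending only on $\alpha$ and $\sigma$,
\[
\mu\{|\delta_zg|>a\}\lesssim\frac{X_{A,\sigma}(g)}{a^2}\times
\begin{cases}
|z|^{2-2\alpha}+(a/A)^{2-m}|z|^m&\text{if }m>1,\\
|z|^{2-2\alpha}+(a/A)^{(2\alpha-1)/\sigma}|z|&\text{if }m<1 .
\end{cases}
\]
\end{lem}

We pass from increments to values by the following observation. Suppose that $|\{|g_t|>a\}|\le h^2$ for all $t\in[s,s']$, almost surely on $\{Z>0\}$. If $|g_t(x)|>2a$, then $|\delta_yg_t(x)|>a$ for at least half of the points $y\in B_h$. Fubini's theorem gives
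\begin{equation}\label{eq:level}
\mu\{|g|>2a\}\le2\sup_{|y|\le h}\mu\{|\delta_yg|>a\}.
\end{equation}

\section{A general criterion for truncated increments}\label{sec:crit}

The following estimate does not use the relation between $u$ and $\theta$.

\begin{lem}\label{lem:crit}
For every admissible $\mu$, $k\ge0$ and $A,\sigma>0$,
\[
X_{A,\sigma}(\theta^k)\lesssim E_k+\sup_{\varrho>0}\mathcal T_k(\varrho),\qquad
\mathcal T_k(\varrho):=\frac1\varrho\fint_{B_\varrho}\int|\delta_zu|\min\{|\delta_z\theta^k|,A\varrho^{-\sigma}\}^2\dd\mu\dd z .
\]
The constant depends only on the noise and on $T$.
\end{lem}

\begin{proof}
\emph{Step 1: renormalization.} Let $F$ be smooth and convex, with $F=0$ on $(-\infty,k]$ and $0\le F'\le1$. Fix a sign and put $\Theta=F(\pm\theta-\phi)$. Then $0\le\Theta\le|\theta^k|$ and $|\delta_z\Theta|\le|\delta_z\theta^k|$. It\^o's formula gives
\[
\mathrm d\Theta+u\cdot\nabla\Theta\dd t+\mathrm dW\cdot\nabla\Theta=\big(\tfrac12\mathsf C(0):D^2\Theta+\nu\Delta\Theta+\Xi^+-\Xi^-\big)\dd t,
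\]
where $\Xi^+=F'\cdot(\pm f-\dot\phi)_+$ and $\Xi^-=F'\cdot(\pm f-\dot\phi)_-+\nu F''|\nabla\theta|^2$ are nonnegative. Hence, almost surely, for $t\ge s$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\|\Theta_t\|_2^2+2\int_s^t\big(\nu\|\nabla\Theta\|_2^2+\langle\Theta,\Xi^-\rangle\big)\dd\tau
&=\|\Theta_s\|_2^2+2\int_s^t\langle\Theta,\Xi^+\rangle\dd\tau\\
&\le\Big(\|\Theta_s\|_2+\int_s^t\|\Xi^+\|_2\dd\tau\Big)^2 .
\end{aligned}
\end{equation}
For $t\le s'$, the expectation of $Z$ times the right-hand side is at most $E_k$.

Here and in the next step, It\^o's formula is justified by mollifying the equation for $\theta$ in space. All terms converge because $\theta\in L^2_TH^1_x\cap L^\infty_T(L^1_x\cap L^\infty_x)$ and $u\in L^\infty_TL^4_x$, with deterministic bounds. These bounds also make the stochastic integrals martingales.

\emph{Step 2: the two-point balance.} For $\lambda>0$ let $\Phi(a)=\Phi_\lambda(a):=\lambda^2a^2/(\lambda^2+a^2)$. This function is even in $a$ and increasing in $\lambda$, and $\sqrt\Phi$ is subadditive. Moreover
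\[
\tfrac12\min\{|a|,\lambda\}^2\le\Phi(a)\le\min\{|a|,\lambda\}^2,\qquad|\Phi''|\le2,\qquad\Phi'(a)\le2a_+ .
\]
Set $S_\lambda(z)=\int\Phi(\delta_z\Theta)\dd\mu$ and $J_\lambda(z)=\int\delta_zu\,\Phi(\delta_z\Theta)\dd\mu$. Differentiating once, translating $x$ and differentiating again shows that $S_\lambda\in C^2$, with
\[
D^2S_\lambda(z)=\int\Phi''(\delta_z\Theta)\,\nabla\Theta(x+z)\otimes\nabla\Theta(x)\dd\mu .
\]
Apply It\^o's formula to $\int\Phi(\delta_z\Theta)\dd x$. The quadratic variation and the term $\frac12\mathsf C(0):D^2$ add up to $\int\Phi''(\delta_z\Theta)\,\nabla\Theta(x+z)\cdot Q(z)\nabla\Theta(x)\dd x$. Since $u$ is divergence-free, the transport term equals
\[
-\int\delta_zu\cdot\nabla_z\Phi(\delta_z\Theta)\dd x=-\nabla_z\cdot\int\delta_zu\,\Phi(\delta_z\Theta)\dd x .
\]
Multiplying by $Z$ and taking expectations, we obtain
\begin{align*}
Q:D^2S_\lambda-\nabla\cdot J_\lambda
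={}&\EE\Big[Z\int\Phi(\delta_z\Theta_t)\dd x\Big]_{t=s}^{t=s'}+\nu\int\Phi''(\delta_z\Theta)|\nabla\delta_z\Theta|^2\dd\mu\\
&-\int\Phi'(\delta_z\Theta)\,\delta_z\Xi^+\dd\mu+\int\Phi'(\delta_z\Theta)\,\delta_z\Xi^-\dd\mu .
\end{align*}
The first three terms on the right are $O(E_k)$ by \eqref{eq:energy}. Because $\Theta\ge0$, the last one equals
\[
\int\Xi^-(x)\big[\Phi'(\Theta(x)-\Theta(x-z))+\Phi'(\Theta(x)-\Theta(x+z))\big]\dd\mu\le4\int\Theta\,\Xi^-\dd\mu\le2E_k .
\]
Therefore, uniformly in $\lambda$ and $z$,
\begin{equation}\label{eq:elliptic}
Q:D^2S_\lambda\le\nabla\cdot J_\lambda+CE_k,\qquad0\le S_\lambda\le4TE_k .
\end{equation}

\emph{Step 3: absorption.} For $\varrho\le r_0$, test \eqref{eq:elliptic} with $\chi=(\varrho^2-|z|^2)_+$. As $Q$ is divergence-free,
\[
\int\chi\,Q:D^2S_\lambda=2\varrho\int_{\partial B_\varrho}(\hat z\cdot Q\hat z)\,S_\lambda-2\int_{B_\varrho}(\operatorname{tr}Q)\,S_\lambda .
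\]
Let $\bar S_\lambda(\varrho)$ be the mean of $S_\lambda$ on $\partial B_\varrho$. Insert Assumption~\ref{ass:noise}, whose error term contributes $O(\varrho^4E_k)$, and divide by $4\pi c_1\varrho^4$. This yields
\[
\varrho^{2\alpha-2}\bar S_\lambda(\varrho)\le(2+2\alpha)\varrho^{2\alpha-2}\int_0^1\bar S_\lambda(\tau\varrho)\,\tau^{1+2\alpha}\dd\tau+CE_k+\frac C\varrho\fint_{B_\varrho}|J_\lambda| .
\]
Choose $\lambda=\lambda(\varrho):=A\varrho^{-\sigma}$ and let $Y:=\sup_{\varrho>0}\varrho^{2\alpha-2}\bar S_{\lambda(\varrho)}(\varrho)<\infty$. Since $\lambda(\varrho)\le\lambda(\tau\varrho)$, we have $\bar S_{\lambda(\varrho)}(\tau\varrho)\le Y(\tau\varrho)^{2-2\alpha}$. So the first term on the right is at most $\frac{1+\alpha}2Y$. For $\varrho>r_0$ we use the second bound in \eqref{eq:elliptic}. Taking the supremum gives $Y\lesssim E_k+\sup_\varrho\mathcal T_k(\varrho)$.

\emph{Step 4: conclusion.} Subadditivity gives $S_\lambda(z)\le2S_\lambda(y)+2S_\lambda(z-y)$. Averaging over $|y-z/2|\le|z|/2$, with $\lambda=\lambda(|z|)$, we find
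\[
S_{\lambda}(z)\le16\fint_{B_{|z|}}S_\lambda\le16\,Y|z|^{2-2\alpha}.
\]
Finally let $F\to(\cdot-k)_+$, apply Fatou's lemma, and add the estimates for the two signs.
\end{proof}

\section{Anomalous regularization for 2D active scalars}\label{sec:reg}

\subsection{The flux for $\BS$}
Let $N_q:=\sup_{a>0}a^q\mu\{|\theta|>a\}$, which is finite for each $\nu$.

\begin{prop}\label{prop:BS}
Let $\RR=\BS$, $q\in(1,\infty)$ and $\sigma=(1-\alpha)(q-1)$, so that $m=2q/(q+\kappa)$. For all $k\ge0$ and $A>0$,
\begin{equation}\label{eq:BS}
X_{A,\sigma}(\theta^k)\lesssim E_k+A^2N_q .
\end{equation}
Moreover, for $\phi\equiv0$,
\begin{equation}\label{eq:BS3}
\int|\delta_z\theta|^2\dd\mu\lesssim(E_0+N_3)|z|^{2-2\alpha}.
\end{equation}
\end{prop}

\begin{proof}
By interpolation, $\nabla\BS$ is bounded on $L^{q,\infty}(\mu)$. Hence $\int(|\nabla u|-\Lambda)_+\dd\mu\lesssim N_q\Lambda^{1-q}$ for $\Lambda>0$. For $|z|\le\varrho$,
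\[
\varrho^{-1}|\delta_zu(x)|\le\Lambda+\int_0^1(|\nabla u(x+\tau z)|-\Lambda)_+\dd\tau .
\]
With $\Lambda=\eps\varrho^{2\alpha-2}$ this gives $\mathcal T_k(\varrho)\le\eps X_{A,\sigma}(\theta^k)+C\eps^{1-q}A^2N_q$. For small $\eps$, Lemma~\ref{lem:crit} yields \eqref{eq:BS}.

Taking $q=3$, $A=1$ and $k=0$ bounds the increments truncated at $\lambda=|z|^{2\alpha-2}$. The remainder is $\int_\lambda^\infty2a\,\mu\{|\delta_z\theta|>a\}\dd a\lesssim N_3/\lambda$, which proves \eqref{eq:BS3}.
\end{proof}

\subsection{The flux for $\CZ$}
Let $\alpha<1/2$. For $\CZ$ we always take
\[
\sigma=1-2\alpha,\qquad m=2-\kappa\in(2-2\alpha,2)\subset(1,2),\qquad X_\eps:=X_{\eps,\sigma}.
\]

\begin{prop}\label{prop:CZ}
Let $\RR=\CZ$, $\eps>0$, $0\le k<l$ and $L:=(l+\phi_T)/(l-k)$. Then, with $C$ independent of $\eps,k,l$,
\begin{equation}\label{eq:CZ}
X_\eps(\theta^l)\le CE_l+C\eps L^2X_\eps(\theta^k).
\end{equation}
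Moreover there is $\eps_0>0$ such that, for $\phi\equiv0$,
\begin{equation}\label{eq:CZ0}
X_{\eps_0}(\theta)\lesssim E_0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\varrho>0$ and set
\[
\lambda=\eps\varrho^{2\alpha-1},\qquad V=X_\eps(\theta^k)\varrho^{2-2\alpha}\lambda^{-2},\qquad\Psi_z=\min\{|\delta_z\theta^l|,\lambda\}^2 .
\]
Since $\lambda^3V=\eps\varrho X_\eps(\theta^k)$, Lemma~\ref{lem:crit} reduces \eqref{eq:CZ} to
\begin{equation}\label{eq:goal}
\fint_{B_\varrho}\int|\delta_zu|\,\Psi_z\dd\mu\dd z\lesssim L^2\lambda^3V .
\end{equation}
For $|z|\le\varrho$ we have $\Psi_z\le\lambda^2$ and
\[
\int\Psi_z\dd\mu\le\int\min\{|\delta_z\theta^k|,\lambda\}^2\dd\mu\le\lambda^2V .
\]
In the present notation, Lemma~\ref{lem:chain} reads
\begin{equation}\label{eq:scaled}
\mu\{|\delta_y\theta^k|>a\}\lesssim V\Big[\Big(\frac{|y|}\varrho\Big)^{2-2\alpha}\Big(\frac\lambda a\Big)^2+\Big(\frac{|y|}\varrho\Big)^m\Big(\frac\lambda a\Big)^m\Big].
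\end{equation}
We split $u=\RR\theta^k+\RR v$, where $v=\theta-\theta^k$.

\emph{Step 1: the high levels.} For $|z|\le\varrho$ write $\delta_z\theta^k=w_1+w_2$, where $w_1=\delta_z\theta^k\,\one_{\{|\delta_z\theta^k|\le\lambda\}}$. Fix $q\in(1,m)$. Then $\|w_1\|_{L^2(\mu)}\le\lambda V^{1/2}$, and \eqref{eq:scaled} gives $\|w_2\|_{L^q(\mu)}\lesssim\lambda V^{1/q}$. Also $\|\Psi_z\|_{L^j(\mu)}\le\lambda^2V^{1/j}$ for every $j\ge1$. Since $\RR$ commutes with $\delta_z$, H\"older's inequality gives
\[
\int|\delta_z\RR\theta^k|\,\Psi_z\dd\mu\lesssim\|w_1\|_{L^2(\mu)}\|\Psi_z\|_{L^2(\mu)}+\|w_2\|_{L^q(\mu)}\|\Psi_z\|_{L^{q'}(\mu)}\lesssim\lambda^3V .
\]
This step also applies when $k=l=0$ and $\phi\equiv0$, in which case $v=0$. It then gives $X_\eps(\theta)\le CE_0+C\eps X_\eps(\theta)$, which proves \eqref{eq:CZ0}.

\emph{Step 2: a pointwise bound for the low levels.} Let $\mathcal A=\{\theta^l\ne0\}$. The function $\Psi_z(x)$ vanishes unless $x\in\mathcal A$ or $x+z\in\mathcal A$. By the symmetry $(x,z)\mapsto(x+z,-z)$, it suffices to integrate $|\delta_z\RR v|\Psi_z$ over $x\in\mathcal A$.

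Let $b=l+\phi_T$ and $\zeta=b/\lambda$, so that $|v|\le b$ and $l-k=b/L$. Suppose that $x\in\mathcal A$ and $\delta_yv(x)\ne0$. Then $\theta^k(x+y)$ is zero or has sign opposite to $\theta^k(x)$, and so $|\delta_y\theta^k(x)|>l-k$. Thus \eqref{eq:scaled} gives, for $j\in[1,2]$,
\begin{equation}\label{eq:low}
\int_{\mathcal A}|\delta_yv|^j\dd\mu\lesssim L^2Vb^j\Big[\Big(\frac{|y|}\varrho\Big)^{2-2\alpha}\zeta^{-2}+\Big(\frac{|y|}\varrho\Big)^m\zeta^{-m}\Big].
\end{equation}

Since $K$ has mean zero on circles, we may subtract the constant $v(x)$ from $v$ in the kernel representation of $\RR v(x+z)-\RR v(x)$. Let $g_x=(v-v(x))\one_{x+B_{2\varrho}}$. Using $|K(y)|\lesssim|y|^{-2}$ in $B_{2\varrho}$ and $|\nabla K(y)|\lesssim|y|^{-3}$ outside, we get for a.e.\ $x$ and a.e.\ $z\in B_\varrho$
\[
|\delta_z\RR v(x)|\lesssim|\RR g_x(x+z)|+\int|\delta_yv(x)|\min\{|y|^{-2},\varrho|y|^{-3}\}\dd y=:I_1(x,z)+I_2(x).
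\]

\emph{Step 3: the terms $I_1$ and $I_2$.} Let $(j,\tau)=(m,1)$ if $\zeta\ge1$, and $(j,\tau)=(2,\frac12)$ if $\zeta<1$.

We have $I_1\Psi_z\le\lambda\Psi_z+\lambda^{3-j}I_1^j$. The $L^j$ boundedness of $\RR$ gives $\fint_{B_\varrho}I_1^j\dd z\lesssim\fint_{B_{2\varrho}}|\delta_yv(x)|^j\dd y$. By \eqref{eq:low},
\[
\fint_{B_\varrho}\int_{\mathcal A}I_1\Psi_z\dd\mu\dd z\lesssim\lambda^3V+L^2\lambda^3V\,\zeta^j(\zeta^{-2}+\zeta^{-m})\lesssim L^2\lambda^3V .
\]

In $I_2$, bound the kernel by $\varrho^\tau|y|^{-2-\tau}$ and split the integral at $R=\varrho\zeta^{1/\tau}$. The part $|y|>R$ is at most $Cb(\varrho/R)^\tau=C\lambda$, so it contributes $O(\lambda^3V)$ to \eqref{eq:goal}. For $|y|\le R$ use $\Psi_z\le\lambda^2$ and \eqref{eq:low} with exponent one. The $y$-integral converges at the origin because $m>2-2\alpha>1\geq\tau$. This part therefore contributes at most a constant times
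\[
\lambda^2L^2V\,b\Big(\frac\varrho R\Big)^\tau\Big[\Big(\frac R\varrho\Big)^{2-2\alpha}\zeta^{-2}+\Big(\frac R\varrho\Big)^m\zeta^{-m}\Big].
\]
The bracket equals $\zeta^{-2\alpha}+1$ if $\zeta\ge1$, and $\zeta^{2-4\alpha}+\zeta^m$ if $\zeta<1$. In both cases it is at most $2$, and \eqref{eq:goal} follows.
\end{proof}

\begin{cor}\label{cor:CZ}
For every $P\ge0$ there is $\eps_1\in(0,\eps_0]$ with the following property. If $X_{\eps_0}(\theta)\le\mathcal E$ and $E_l\le\mathcal E\,l^{-P}$ for all $l\ge1$, then $X_{\eps_1}(\theta^l)\lesssim\mathcal E\,l^{-P}$ for all $l\ge1$.
\end{cor}

\begin{proof}
Let $G(l)=l^PX_{\eps_1}(\theta^l)$, so that $G\le\mathcal E$ on $(0,1]$. For $l\ge1$ apply \eqref{eq:CZ} with $k=l/2$, for which $L\le2(1+M)$. If $\eps_1$ is small, this gives $G(l)\le C\mathcal E+\frac12G(l/2)$. Iterating proves the claim.
\end{proof}

\subsection{Proof of the estimate \eqref{eq:main}}
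Take $\phi\equiv0$, $Z=1$ and $[s,s']=[0,T]$. We have $E_0\lesssim1$, and H\"older's inequality with \eqref{eq:cheb} gives $E_k\lesssim k^{2-p}$. It suffices to consider $|z|\le1$. By \eqref{eq:CZ0}, or by \eqref{eq:BS} with $q=2$ and $A=1$,
\begin{equation}\label{eq:small}
\int\min\{|\delta_z\theta|,3\}^2\dd\mu\lesssim|z|^{2-2\alpha}.
\end{equation}
In each case below, either \eqref{eq:BS3} gives full regularization, or we find $\bar m\geq1$, $d>p-2$ and $q>2$ such that for all $k\ge1$ and $y\in\R^2$
\begin{align}
\mu\{|\delta_y\theta^k|>k\}&\lesssim k^{-p}\big(|y|^{2-2\alpha}+k^d|y|^{\bar m}\big),\label{eq:b}\\
\mu\{|\theta|>k\}&\lesssim k^{-q}.\label{eq:c}
\end{align}
To relate the two, note that \eqref{eq:cheb} and \eqref{eq:level} imply
\begin{equation}\label{eq:bc}
\mu\{|\theta|>3k\}\le2\sup_{|y|\le(M/k)^{p/2}}\mu\{|\delta_y\theta^k|>k\}.
\end{equation}

\emph{Case 1: $\RR=\CZ$.} We have $\beta_*=1-\alpha$ at $p=p_*$, so by interpolation we may assume $p\le p_*$. From \eqref{eq:pstar} one checks that $p_*<2+\kappa$ and $p_*\le2/(1-2\alpha)$. Corollary~\ref{cor:CZ} gives $X_{\eps_1}(\theta^k)\lesssim k^{2-p}$. Lemma~\ref{lem:chain} then gives \eqref{eq:b} with $\bar m=m$ and $d=\kappa>p-2$. By \eqref{eq:bc},
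\[
\mu\{|\theta|>3k\}\lesssim k^{-p(2-\alpha)}+k^{-q},\qquad q:=p+\frac{pm}2-\kappa>2 .
\]
The inequality $p\le2/(1-2\alpha)$ is equivalent to $q\le p(2-\alpha)$. Hence \eqref{eq:c} holds.

\emph{Case 2: $\RR=\BS$ and $\kappa<p$.} Let $q=\min\{2p-\kappa,\,p(2-\alpha)\}>p$. Then $m=2q/(q+\kappa)$ satisfies $m>1$ and $pm\ge q$. Put $N=1+N_q$ and use \eqref{eq:BS} with $A^2=k^{2-p}/N$, so that $X_{A,\sigma}(\theta^k)\lesssim k^{2-p}$. Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:boot}
\mu\{|\delta_y\theta^k|>k\}\lesssim k^{-p}|y|^{2-2\alpha}+N^{1-m/2}k^{-pm/2}|y|^m .
\end{equation}
By \eqref{eq:bc}, $\mu\{|\theta|>3k\}\lesssim N^{1-m/2}k^{-q}$ for $k\ge1$. Levels below $3$ are controlled by \eqref{eq:cheb}. Thus $N\lesssim N^{1-m/2}$, and so $N\lesssim1$. This is \eqref{eq:c}.

If $q\ge3$, then $N_3\lesssim N_2+N_q\lesssim1$ and \eqref{eq:BS3} applies. This happens whenever $p\ge1/(1-\alpha)$, since then $q=p(2-\alpha)\ge3$. If $q<3$, we therefore have $p<1/(1-\alpha)$ and $q=2p-\kappa=pm$. In that case \eqref{eq:boot} is \eqref{eq:b} with $\bar m=m$ and $d=p-q/2>p-2$.

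\emph{Case 3: $\RR=\BS$ and $2<p<\kappa$.} By \eqref{eq:BS3} we may assume $p<3$. Take $q=p$, so that \eqref{eq:c} follows from \eqref{eq:cheb}, and $m<1$. Use \eqref{eq:BS} with $A^2=k^{2-p}$ and the second case of Lemma~\ref{lem:chain}. This gives \eqref{eq:b} with
\[
\bar m=1,\qquad d=\frac{p(2\alpha-1)}{2\sigma}=\frac{p(\kappa-1)}{2(p-1)}>\frac p2>p-2 .
\]

\emph{Conclusion.} The set $\{|\delta_z\theta|>3k\}$ is contained in $\{|\delta_z\theta^k|>k\}$, and its measure is also at most $2\mu\{|\theta|>k\}$. Use \eqref{eq:b} for $k\le k_*:=|z|^{-\bar m/(q+d-p)}$ and \eqref{eq:c} for $k>k_*$. Together with \eqref{eq:small}, this gives
\begin{equation}\label{eq:layer}
\begin{aligned}
\int|\delta_z\theta|^2\dd\mu&\lesssim|z|^{2-2\alpha}+\int_1^\infty k\,\mu\{|\delta_z\theta|>3k\}\dd k\\
&\lesssim|z|^{2-2\alpha}\Big(1+\int_1^{k_*}k^{1-p}\dd k\Big)+k_*^{2-q}.
\end{aligned}
\end{equation}
We have $k_*=|z|^{-2/p}$ in Cases 1 and 2, and $k_*=|z|^{-1/d}$ in Case 3. In all three cases $k_*^{2-q}=|z|^{2\beta_*}$.

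For $p>2$ the remaining integral is bounded. For $p=2$ it equals $\log(1/|z|)$, which is harmless because then $\beta_*<1-\alpha$. Indeed $\beta_*=1-\kappa$ in Case 1, while $\beta_*=1-\kappa/2$ and $\alpha>1/2$ in Case 2. This proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:43}}
We keep the setting above, with $p=2$ and $|z|\le1$.

For $\BS$, use \eqref{eq:BS} with $q=2$, $A=1$ and $k=0$, and let $D=\{|\delta_z\theta|>|z|^{\alpha-1}\}$. Then $\|\delta_z\theta\,\one_{D^c}\|_{L^2(\mu)}\lesssim|z|^{1-\alpha}$ and $\mu(D)\lesssim|z|^{4-4\alpha}$. By H\"older's inequality,
\[
\|\delta_z\theta\,\one_D\|_{L^{4/3}(\mu)}\lesssim\mu(D)^{1/4}\lesssim|z|^{1-\alpha}.
\]

For $\CZ$, Case 1 has $q=2m$ and $k_*=1/|z|$. The splitting used in \eqref{eq:layer} gives
\[
\int(|\delta_z\theta|-3)_+^{4/3}\dd\mu\lesssim\int_1^\infty k^{1/3}\mu\{|\delta_z\theta|>3k\}\dd k\lesssim\big(|z|^{2-2\alpha}+|z|^{2m-4/3}\big)\log\frac e{|z|}.
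\]
Both exponents exceed $\frac43(1-\alpha)$; for the second, this is equivalent to $(1-2\alpha)(2+\alpha)>0$. Together with \eqref{eq:small}, this proves the theorem.\qed

\section{Anomalous integrability}\label{sec:int}

We work under the hypotheses of Theorem~\ref{thm:int} and take $\phi_t=\int_0^t\|f_\tau\|_\infty\dd\tau$. Then $\Xi^+=0$ in \eqref{eq:energy}, so $t\mapsto\|\theta^k_t\|_2$ is almost surely nonincreasing for every $k$. Consequently so is
\[
H_t:=\|\theta^0_t\|_\infty=(\|\theta_t\|_\infty-\phi_t)_+ .
\]

\subsection{Halving the maximum}

\begin{lem}\label{lem:half}
There is $C_0\ge1$ with the following property. Let $k\ge1$, $\tau=C_0k^{-\eta}$ and $s+\tau\le T$. If $\Gamma_0\in\mathcal F_s$ and $H_s\le4k$ on $\Gamma_0$, then
\[
\PP(\Gamma_0\cap\{H_{s+\tau}>2k\})\le\tfrac12\PP(\Gamma_0).
\]
\end{lem}

\begin{proof}
Assume $\PP(\Gamma_0)>0$. We will choose $\vartheta\in(0,1)$ and then $C_0$; implicit constants depend on neither. Set
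\[
k_n=(2-2^{-n})k,\qquad t_n=s+(1-2^{-n})\tau,\qquad y_n=16(M/k)^p\vartheta^n .
\]
On $\Gamma_0$, for $t\ge s$ and $l>0$, we have $|\theta^l_t|\le4k$. By \eqref{eq:cheb},
\begin{equation}\label{eq:start}
\|\theta^l_t\|_2^2\le16k^2\,|\{\theta^l_t\ne0\}|\le16k^2(M/l)^p .
\end{equation}
Define
\[
\Gamma_{n+1}=\Gamma_n\cap\big\{\|\theta^{k_{n+1}}_{t_{n+1}}\|_2^2\le k^2y_{n+1}\big\},\qquad\pi_n=\frac{\PP(\Gamma_n\setminus\Gamma_{n+1})}{\PP(\Gamma_0)}.
\]
On $\bigcap_n\Gamma_n$ we have $\theta^{2k}_{s+\tau}=0$. So it suffices to show that $\sum_n\pi_n\le\frac12$.

Let $\mu_n$ be the admissible measure with $Z=\one_{\Gamma_n}/\PP(\Gamma_0)$ and time interval $[t_n,s+\tau]$. With respect to $\mu_n$ we have $E_{k_n}\le k^2y_n$. We claim that, for suitable $A_n$ and with $m>1$,
\begin{equation}\label{eq:Xn}
\mathcal X_n:=X_{A_n,\sigma}(\theta^{k_n})\lesssim k^2y_n\qquad\text{(computed with $\mu_n$)}.
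\end{equation}

For $\BS$, take $q=p$, so that $m=2p/(p+\kappa)>1$ and $N_p\le\tau M^p$. Then \eqref{eq:BS} gives \eqref{eq:Xn} with $A_n=k(y_n/\tau)^{1/2}$.

For $\CZ$, take $A_n=\eps\vartheta4^{-n}$, where $\eps\le\eps_1$ is a small constant and $\eps_1$ corresponds to $P=p$. On $\Gamma_0$ we have $\|\theta_s\|_2\le\|\theta_s\|_r+\|\theta_s\|_\infty\lesssim k$, and likewise $\|f\|_{L^1_TL^2_x}\lesssim1$. Since $X_{\eps_0}(\theta)$ does not depend on $\phi$, \eqref{eq:CZ0} gives $X_{\eps_0}(\theta)\lesssim k^2$ for $\mu_0$. By \eqref{eq:start} and Corollary~\ref{cor:CZ}, $\mathcal X_0\lesssim k^{2-p}\lesssim k^2y_0$. For $n\ge1$ apply \eqref{eq:CZ} to the levels $k_{n-1}<k_n$, for which $L\lesssim2^n$. Since $\mu_n\le\mu_{n-1}$ and $A_n\le A_{n-1}$,
\[
\mathcal X_n\le Ck^2y_n+C\eps\vartheta\,\mathcal X_{n-1}.
\]
Choosing $\eps$ with $C\eps\le\frac12$, we obtain \eqref{eq:Xn} by induction.

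Now let $a=2^{-n-2}k$, so that $\{\theta^{k_{n+1}}\ne0\}=\{|\theta^{k_n}|>2a\}$. On $\Gamma_n$, for $t\ge t_n$, Chebyshev's inequality gives $|\{|\theta^{k_n}_t|>a\}|\le4^{n+2}y_n$. By \eqref{eq:level}, Lemma~\ref{lem:chain} and \eqref{eq:Xn},
\[
\mu_n\{\theta^{k_{n+1}}\ne0\}\lesssim16^ny_n\big[y_n^{1-\alpha}+(k/A_n)^{2-m}y_n^{m/2}\big].
\]
By monotonicity, $\|\theta^{k_{n+1}}_{t_{n+1}}\|_2^2$ is at most the average of $\|\theta^{k_{n+1}}_t\|_2^2$ over $[t_n,t_{n+1}]$. Markov's inequality and the first bound in \eqref{eq:start} then give
\[
\pi_n\lesssim\frac{2^n}{\tau y_{n+1}}\,\mu_n\{\theta^{k_{n+1}}\ne0\}\lesssim\frac{32^n}{\vartheta\tau}\big[y_n^{1-\alpha}+(k/A_n)^{2-m}y_n^{m/2}\big].
\]
The second term in the bracket equals $\tau^{1-m/2}y_n^{m-1}$ for $\BS$. For $\CZ$ it is at most $C4^n\vartheta^{-1}k^\kappa y_n^{m/2}$. By \eqref{eq:eta} we have $\tau^{-1}y_0^{1-\alpha}\lesssim C_0^{-1}$, and
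\[
\tau^{-m/2}y_0^{m-1}\lesssim(\tau k^{p-\kappa})^{-m/2}\le C_0^{-1/2}\ \text{ for }\BS,\qquad
\tau^{-1}k^\kappa y_0^{m/2}\lesssim C_0^{-1}\ \text{ for }\CZ .
\]
In both cases $\pi_n\lesssim\vartheta^{-2}(128\,\vartheta^\gamma)^nC_0^{-1/2}$, where $\gamma=\min\{1-\alpha,m-1\}>0$. Choose $\vartheta$ with $128\,\vartheta^\gamma\le\frac12$, and then $C_0$ large.
\end{proof}

\subsection{Proof of \eqref{eq:tail} and \eqref{eq:full}}
Applying Lemma~\ref{lem:half} on consecutive intervals of length $\tau$ gives, for $s<t$ and $k\ge1$,
\[
\PP(H_s\le4k,\ H_t>2k)\le2\exp(-c(t-s)k^\eta).
\]
Let $s_j=2^{-j\eta/2}t$, and suppose $H_t>2k$. Since $H\le H_0<\infty$, there is a largest $j\ge0$ with $H_{s_j}>2^{j+1}k$, and then $H_{s_{j+1}}\le2^{j+2}k$. Hence
\[
\PP(H_t>2k)\le\sum_{j\ge0}2\exp\big(-c'\,2^{j\eta/2}\,t\,k^\eta\big).
\]
Since $\sup_{s\in[t,T]}\|\theta_s\|_\infty\le H_t+M$, this proves \eqref{eq:tail} when $tk^\eta$ is large. For the other values, \eqref{eq:tail} holds after enlarging $C$.

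We turn to \eqref{eq:full}, and now allow constants to depend on $t$. By \eqref{eq:tail} and the $L^r_x$ bound, the random variable $\mathcal N=\sup_{s\in[t,T]}\|\theta_s\|_{L^2_x\cap L^\infty_x}$ has all moments bounded uniformly in $\nu$. Take $\phi\equiv0$, $Z=1$ and the interval $[t,T]$. Then $E_0+N_3\lesssim1$. For $\BS$, the claim follows from \eqref{eq:BS3}.

For $\CZ$, we have $|\{|\theta_s|>l\}|^{1/4}\le\mathcal N/l$ for $s\ge t$. H\"older's inequality gives
\[
E_l\le l^{-2}\,\EE\big[\mathcal N^2(\mathcal N+\|f\|_{L^1_TL^4_x})^2\big]\lesssim l^{-2}.
\]
Apply Corollary~\ref{cor:CZ} with $P=2$ and then Lemma~\ref{lem:chain}. Since $m>2-2\alpha>1$, we get
\[
\mu\{|\delta_z\theta|>3k\}\lesssim k^{-3}|z|^{2-2\alpha}\qquad\text{for }k\ge1,\ |z|\le1 .
\]
Estimate \eqref{eq:small} again holds by \eqref{eq:CZ0}. The first inequality in \eqref{eq:layer} now yields \eqref{eq:full}.\qed

\section{Existence for the inviscid SPDE}\label{sec:limit}

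It remains to prove the statements about the limit $\nu\downarrow0$. By a weak solution we mean, as in \cite[Definition 2.6]{GLP}, a probabilistically weak solution of the It\^o form of \eqref{eq:spde}, tested against $C^\infty_c(\R^2)$. The argument is that of \cite[Lemma 6.2 and Proposition 6.3]{GLP}. It needs only the $L^r_x\cap L^p_x$ bounds and an estimate \eqref{eq:main} with some $\beta>0$, as we now recall.

The product $u^\nu\theta^\nu$ is bounded in $L^\infty_{\omega,T}L^1_x$ for $\CZ$, and in $L^\infty_{\omega,T}L^r_x$ for $\BS$. Hence $\theta^\nu-\int_0^\cdot f^\nu\dd t$ has bounded moments in $C^{1/4}_TH^{-3}_x$. By \eqref{eq:main}, $\theta^\nu$ is bounded in $L^2_{\omega,T}H^{\beta/2}_x$. So the laws of $\theta^{\nu_n}$ are tight in $C_T\mathcal B\cap L^2_TL^2_{\rm loc}$, where $\mathcal B$ is a closed ball of $L^r_x\cap L^p_x$ with its weak topology.

Apply Skorokhod's theorem to a subsequence, jointly with the noise. Then $\theta^{\nu_n}\to\theta$ almost surely in this space, and $u^{\nu_n}\rightharpoonup\RR\theta$ in $L^2_TL^2_{\rm loc}$. Therefore $u^{\nu_n}\theta^{\nu_n}\to(\RR\theta)\theta$ in distributions. The other terms of the equation are linear in $\theta^{\nu_n}$ and converge as in \cite[Proposition 6.3]{GLP}. Thus $\theta$ is a weak solution.

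Finally, the norms in \eqref{eq:main}, \eqref{eq:tail} and \eqref{eq:full} are lower semicontinuous under this convergence. By Fatou's lemma the corresponding bounds hold for $\theta$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:int}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:chain}}\label{app}

Write $X=X_{A,\sigma}(g)$, $z_j=2^{-j}z$ and $\lambda_j=A|z_j|^{-\sigma}$. If $a\le\lambda_0$, the claim follows from Chebyshev's inequality, so assume $a>\lambda_0$. Let $j_0\geq0$ be the largest $j$ with $2^j\lambda_j\le a$, and let $j_1>j_0$ be the smallest $j$ with $\lambda_j\ge a$. Then
\begin{equation}\label{eq:scales}
|z_{j_0}|^{1+\sigma}\sim A|z|/a,\qquad|z_{j_1}|^\sigma\sim A/a .
\end{equation}
Define
\[
U_j(b)=\int\big(\min\{|\delta_{z_j}g|,a\}-b\big)_+\dd\mu .
\]
An increment along $z_j$ is the sum of two increments along $z_{j+1}$, and $\mu$ is translation invariant. Hence $U_j(b)\le2U_{j+1}(b/2)$.

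Let $c=2^{-1-\sigma}$, so that $\lambda_j/2=c\lambda_{j+1}$. By Chebyshev's inequality,
\[
U_j(c\lambda_j)\le U_j(\lambda_j)+\lambda_j\,\mu\{|\delta_{z_j}g|>c\lambda_j\}\le U_j(\lambda_j)+c^{-2}X\,\frac{|z_j|^{2-2\alpha}}{\lambda_j}.
\]
Moreover $U_j(\lambda_j)\le2U_{j+1}(c\lambda_{j+1})$ for every $j$, and $U_{j_1}(\lambda_{j_1})=0$. Since $2^{-j_0-1}a\ge c\lambda_{j_0}$, iteration gives
\[
\frac a2\,\mu\{|\delta_zg|>a\}\le U_0(a/2)\le2^{j_0}U_{j_0}(c\lambda_{j_0})\lesssim X\sum_{j=j_0}^{j_1}\frac{2^j|z_j|^{2-2\alpha}}{\lambda_j}=\frac{X|z|}A\sum_{j=j_0}^{j_1}|z_j|^{1+\sigma-2\alpha}.
\]
The exponent in the last sum equals $(1+\sigma)(m-1)$. If $m>1$, the sum is comparable to its first term, which by \eqref{eq:scales} is comparable to $(A|z|/a)^{m-1}$. If $m<1$, it is comparable to its last term, and hence to $(A/a)^{1+(1-2\alpha)/\sigma}$. Dividing by $a$ gives the two bounds of the lemma.\qed

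\end{document}
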